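# Least Logical Relations for Monadic Types

Claude

*Autonomous unpublished manuscript*

Goubault-Larrecq, Lasota and Nowak build logical relations for monadic types by lifting a strong monad to a subscone, assuming that an auxiliary monad preserves certain pseudoepis. We replace this assumption by a condition that is necessary and sufficient for a least lifting to exist. The condition holds for every strong monad on a Boolean topos. On any elementary topos, it holds for strong monads that are indexed or that weakly preserve intersections. No infinite limits are needed, so realizability models are covered. The original formula cannot be kept: its unrestricted validity over a topos is equivalent to the internal axiom of choice, and it fails for the upper powerdomain. We also show that relating probability measures through couplings does not give a monad, and that no countable iterate of this construction does.

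## 1. Introduction

### 1.1. Motivation and context.

A logical relation for the metalanguage of (Moggi, 1991) needs a clause that turns a relation between values into a relation between computations. In the setting of (Mitchell and Scedrov, 1993), such a clause is a lifting of a strong monad $\mathbf T$ from a model $\mathbf C$ to a subscone, whose objects are predicates $S\hookrightarrow|A|$ living in a second category $\mathbb C$. The Basic Lemma follows once the whole structure is lifted.

The paper (Goubault-Larrecq, Lasota and Nowak, 2008), henceforth GLN, takes a monad $\mathbb T$ on $\mathbb C$ and a monad morphism $\sigma$, and lifts $S$ to the image of
$$\mathbb TS\longrightarrow\mathbb T|A|\xrightarrow{\ \sigma_A\ }|\mathbf TA|.$$
This recovers bisimulations and probabilistic couplings. Its main theorem requires $\mathbb T$ to send the pseudoepi onto this image to a pseudoepi. That requirement, condition **(iv)**, is automatic in $\mathbf{Set}$, but GLN could not verify it for the upper powerdomain on cpos or for probability measures on metric spaces. The free lifting of (Kammar and McDermott, 2018) avoids it, at the price of assuming that predicates have infinite meets. In the effective topos, both assumptions can fail.

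When, exactly, does a monad morphism determine a least logical relation? We show that this happens precisely when each image above generates a subalgebra, which we call its *hull* (Theorem 4.6). The resulting lifting is always strong, and it is that of GLN when **(iv)** holds. The category $\mathbb C$ need not be closed.

We then construct hulls in elementary toposes, with neither **(iv)** nor infinite meets (Theorem 5.3). The difficulty is that a strong monad acts on individual subobjects but not on internal families of them. This difficulty is real: some strong monad on a topos has no hulls (Proposition 5.4).

### 1.2. Outline.

Section 2 fixes notation. We lift closed structures in Section 3 and strong monads in Section 4. Section 5 builds hulls and determines when the formula of GLN is always sufficient. In Section 6 we turn to realizability, then to the two monads that GLN had to leave aside. For both, the formula fails while the least lifting exists. Earlier work is discussed in Section 7, and Section 8 concludes. Two longer verifications are in the appendices.

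## 2. Preliminaries

We keep the labels of GLN, and assume the following throughout.

- **(i.b)** $\mathbf C$ and $\mathbb C$ are symmetric monoidal categories, and $|\_|:\mathbf C\to\mathbb C$ is a (lax) symmetric monoidal functor, with $\theta:|A|\otimes|B|\to|A\otimes B|$.
- **(ii.a)** $(\mathbf T,\eta,\mu,t)$ and $(\mathbb T,\eta',\mu',t')$ are strong monads on $\mathbf C$ and $\mathbb C$, and $\sigma_A:\mathbb T|A|\to|\mathbf TA|$ is natural, with
$$\sigma\circ\eta'=|\eta|,\qquad \sigma\circ\mu'=|\mu|\circ\sigma\circ\mathbb T\sigma,\qquad |t|\circ\theta\circ(\mathrm{id}\otimes\sigma)=\sigma\circ\mathbb T\theta\circ t'.\tag{1}$$
- **(iii)** $\mathbb C$ has a mono factorization system. This is an orthogonal factorization system whose right class, the *relevant monos*, consists of monos. The members of the left class are the *pseudoepis*.

Let $\mathrm{Sub}(Z)$ be the poset of relevant subobjects of $Z$. We write $p,q,s$ for monos representing $P,Q,S$. We write $f\sqsubseteq P$ when $f$ factors through $p$, and $\mathrm{im}\,f$ for the least such $P$. Thus $f$ is pseudoepi if and only if $\mathrm{id}\sqsubseteq\mathrm{im}\,f$. By diagonal fill-in,
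$$f\circ e\sqsubseteq P\iff f\sqsubseteq P\qquad\text{for every pseudoepi }e.\tag{2}$$

The *subscone* has objects $X=(A,S)$ with $S\in\mathrm{Sub}(|A|)$. A morphism $(A,S)\to(B,S')$ is a morphism $h:A\to B$ with $|h|\circ s\sqsubseteq S'$. The projection $U$ to $\mathbf C$ is faithful, so every equation between lifted morphisms is inherited from $\mathbf C$.

A *lifting* of $\mathbf T$ therefore amounts to a choice of objects $LX=(\mathbf TA,LS)$ subject to two conditions:

- $\eta_A$ is a morphism $X\to LX$;
- $k^\#=\mu\circ\mathbf Tk$ is a morphism $LX\to LY$ whenever $k$ is a morphism $X\to LY$.

Liftings are ordered pointwise. Put
$$S^1=\mathrm{im}(\sigma_A\circ\mathbb Ts),$$
and call $L$ *compatible* if $S^1\le LS$ for every $(A,S)$.

The main theorem of GLN, at the end of their Section 9, lifts the closed structure and lifts $\mathbf T$ to the strong monad $S\mapsto S^1$. It assumes that both $\mathbf C$ and $\mathbb C$ are closed, and that:

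- **(iii.a)** pseudoepis are closed under $\otimes$;
- **(iv)** $\mathbb T$ sends each pseudoepi $\mathbb TS\to S^1$ obtained in this way to a pseudoepi;
- **(v)** $\mathbb C$ has pullbacks;
- **(vi)** exponentiation preserves relevant monos.

In the *binary setting*, $\mathbf C=\mathbb C\times\mathbb C$, $|A_1,A_2|=A_1\times A_2$, $\mathbf T=\mathbb T\times\mathbb T$ and $\sigma=\langle\mathbb T\pi_1,\mathbb T\pi_2\rangle$. If diagonals $\Delta_A$ are relevant, compatibility just says that $\Delta_{\mathbb TA}\le L\Delta_A$, that is, every computation is related to itself. Indeed $(\Delta_A)^1=\Delta_{\mathbb TA}$. Conversely, apply $L$ to the morphism from $\Delta_S$ to $S$ given by the two projections.

Given $\mathbb T$-algebras $(Z,a)$ and $(Z',a')$, call $\varphi:W\otimes Z\to Z'$ *linear* if $\varphi\circ(\mathrm{id}\otimes a)=a'\circ\mathbb T\varphi\circ t'$. Linearity is preserved by precomposition with $w\otimes\mathrm{id}$ and by postcomposition with homomorphisms.

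**Fact 2.1.** The map $a_A=|\mu_A|\circ\sigma_{\mathbf TA}$ makes $|\mathbf TA|$ a $\mathbb T$-algebra, and $a_A\circ\mathbb T|\eta_A|=\sigma_A$. Every $|k^\#|$ is a homomorphism, and $|t|\circ\theta:|A|\otimes|\mathbf TB|\to|\mathbf T(A\otimes B)|$ is linear.

*Proof.* All claims but the last are the usual consequences of the first two equations of (1). For the last, naturality, the strength law for $\mu$ and the third equation give
$$\begin{aligned}|t|\circ\theta\circ(\mathrm{id}\otimes a_B)&=|\mu|\circ|\mathbf Tt|\circ|t|\circ\theta\circ(\mathrm{id}\otimes\sigma)\\&=|\mu|\circ|\mathbf Tt|\circ\sigma\circ\mathbb T\theta\circ t'=a_{A\otimes B}\circ\mathbb T(|t|\circ\theta)\circ t'.\qquad\square\end{aligned}$$

## 3. Lifting Closed Structures with Residuals

A single assumption will replace **(iii.a)**, **(v)**, **(vi)** and the closedness of $\mathbb C$.

**Definition 3.1.** The *residual* of $Q\in\mathrm{Sub}(Z')$ along $\varphi:W\otimes Z\to Z'$ is a $P\in\mathrm{Sub}(Z)$ such that, for every morphism $g$ with codomain $Z$,
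$$g\sqsubseteq P\iff\varphi\circ(\mathrm{id}_W\otimes g)\sqsubseteq Q.$$
Condition **(iii.r)** says that all residuals exist.

Taking the unit object for $W$ gives inverse images $h^{-1}Q$. With subspaces as relevant subobjects, the categories $\mathbf{Top}$, $\mathbf{Meas}$ and $\mathbf{Met}$ satisfy **(iii.r)**: take $P=\{z\mid\forall w.\ \varphi(w,z)\in Q\}$. The first two are not cartesian closed.

**Lemma 3.2.** If $\mathbb C$ is closed and satisfies **(iii.a)** and **(v)**, then it satisfies **(iii.r)**.

*Proof.* Pull back $q^W$ along the transpose $Z\to Z'^{\,W}$ of $\varphi$. The resulting morphism $p_0$ has the property that $g$ factors through $p_0$ exactly when $\varphi\circ(\mathrm{id}\otimes g)\sqsubseteq Q$. Factor $p_0=p\circ e$. Since $\mathrm{id}\otimes e$ is pseudoepi, (2) gives $\varphi\circ(\mathrm{id}\otimes p)\sqsubseteq Q$. Hence $p$ and $p_0$ factor through each other. $\square$

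**Proposition 3.3.** Under **(iii.r)**, the subscone is symmetric monoidal, and it is closed if $\mathbf C$ is. The functor $U$ preserves this structure strictly. If both tensors are cartesian and $|\_|$ preserves finite products, the lifted tensor is cartesian.

*Proof.* Let $e:V\to Z$ be pseudoepi, and let $P$ be the residual of $Q=\mathrm{im}(\mathrm{id}_W\otimes e)$ along the identity of $W\otimes Z$. Then $e\sqsubseteq P$, so $\mathrm{id}\sqsubseteq P$, so $\mathrm{id}\sqsubseteq Q$. Thus $\mathrm{id}_W\otimes e$ is pseudoepi, and **(iii.a)** follows by symmetry and composition.

Section 6 of GLN shows that **(i.b)** and **(iii.a)** make the subscone symmetric monoidal over $\mathbf C$, with
$$(A,S)\otimes(B,S')=\big(A\otimes B,\ \mathrm{im}(\theta\circ(s\otimes s'))\big).$$
By (2), $h$ is a morphism from this object to $(D,Q)$ if and only if
$$|h|\circ\theta\circ(s\otimes s')\sqsubseteq Q.\tag{3}$$

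Suppose $\mathbf C$ is closed. Equip $B\multimap D$ with the residual of $Q$ along
$$|\mathrm{app}|\circ\theta\circ(\mathrm{id}\otimes s'):|B\multimap D|\otimes S'\to|D|,$$
where $S'$ plays the role of $W$. Then $h:A\to(B\multimap D)$ is a morphism from $(A,S)$ exactly when $\mathrm{app}\circ(h\otimes\mathrm{id})$ satisfies (3). This is the required adjunction.

In the cartesian case, (3) shows that projections are morphisms. Pairings are morphisms because $|\langle f,g\rangle|=\theta\circ\langle|f|,|g|\rangle$. The unit is terminal because $|1|$ is. $\square$

**Remark.** GLN state the cartesian case for the larger class of "cartesian monoidal" functors. Their pairing argument (Section 6.11) needs the last equation above, which fails for the non-empty powerset functor with $f=g=\mathrm{id}$. For such functors we claim only the monoidal closed structure.

## 4. Lifting of a Strong Monad with Hulls

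Assume **(iii.r)** in this section. A lifting is *strong* if $t$ is a morphism $X\otimes LY\to L(X\otimes Y)$ for all $X,Y$.

### 4.1. Hulls.

A *subalgebra* of an algebra $(Z,a)$ is a $P\in\mathrm{Sub}(Z)$ with $a\circ\mathbb Tp\sqsubseteq P$. Then $g\sqsubseteq P$ implies $a\circ\mathbb Tg\sqsubseteq P$. We have $\sigma\circ\mathbb Ts=a_A\circ\mathbb T(|\eta|\circ s)$ and $|\eta|\circ s=\sigma\circ\mathbb Ts\circ\eta'$. Hence every subalgebra $P$ of $|\mathbf TA|$ satisfies
$$S^1\le P\iff|\eta_A|\circ s\sqsubseteq P.\tag{4}$$

**Definition 4.1.** The *hull* $HS$ of $(A,S)$ is the least subalgebra of $|\mathbf TA|$ above $S^1$, if there is one. Condition **(iv.h)** says that every object has a hull.

**Lemma 4.2.** If $L$ is a compatible lifting, then $LS$ is a subalgebra above $S^1$.

*Proof.* Let $l$ represent $LS$. Compatibility at $LX$ gives $\sigma_{\mathbf TA}\circ\mathbb Tl\sqsubseteq LLS$. As $\mu=\mathrm{id}^\#$ is a morphism $LLX\to LX$, we get $a_A\circ\mathbb Tl\sqsubseteq LS$. $\square$

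**Lemma 4.3.** The residual of a subalgebra along a linear map is a subalgebra. In particular, so is its inverse image under a homomorphism.

*Proof.* Let $P$ be the residual of the subalgebra $Q$ along $\varphi$. Then
$$\varphi\circ(\mathrm{id}\otimes(a\circ\mathbb Tp))=a'\circ\mathbb T(\varphi\circ(\mathrm{id}\otimes p))\circ t'.$$
The right side factors through $Q$, because $\varphi\circ(\mathrm{id}\otimes p)$ does. So $a\circ\mathbb Tp\sqsubseteq P$. $\square$

### 4.2. Unit, extension and strength.

**Proposition 4.4.** Under **(iv.h)**, $H$ is a compatible strong lifting.

*Proof.* Let $X=(A,S)$ and $Y=(B,S')$. Compatibility holds by definition, and the unit lifts by (4).

Let $k:X\to HY$. The inverse image $|k^\#|^{-1}(HS')$ is a subalgebra. It contains $|\eta|\circ s$, since $k^\#\circ\eta=k$. So it is above $HS$, and $k^\#$ is a morphism $HX\to HY$.

For the strength, let $Q$ be the hull of $X\otimes Y$. Let $P$ be its residual along the linear map
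$$\varphi=|t|\circ\theta\circ(s\otimes\mathrm{id}):S\otimes|\mathbf TB|\to|\mathbf T(A\otimes B)|.$$
We have $\varphi\circ(\mathrm{id}\otimes(|\eta|\circ s'))=|\eta|\circ\theta\circ(s\otimes s')\sqsubseteq Q$. So the subalgebra $P$ contains $|\eta|\circ s'$, whence $HS'\le P$. By (3), $t$ is a morphism $X\otimes HY\to H(X\otimes Y)$. $\square$

### 4.3. Necessity.

For the converse we use the $\top\top$-lifting of (Katsumata, 2005), with a subalgebra as its parameter.

**Proposition 4.5.** Let $\mathbf C$ be closed, let $X_0=(A_0,S_0)$, and let $Q$ be a subalgebra above $S_0^1$. There is a compatible strong lifting $L_Q$ with $L_QS_0\le Q$.

*Proof.* Put $\widehat Q=(\mathbf TA_0,Q)$. By Proposition 3.3, $\widetilde NX=(X\multimap\widehat Q)\multimap\widehat Q$ is a strong lifting of the continuation monad $NA=(A\multimap\mathbf TA_0)\multimap\mathbf TA_0$. Transposing
$$b=\mathrm{app}^\#\circ t:(A\multimap\mathbf TA_0)\otimes\mathbf TA\to\mathbf TA_0$$
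gives the standard strong monad morphism $\iota:\mathbf T\to N$ (Kock, 1970). Let $L_QS$ be the inverse image under $|\iota_A|$ of the predicate of $\widetilde NX$.

A map $h$ is a morphism into $L_QX$ exactly when $\iota\circ h$ is a morphism into $\widetilde NX$. So the equations
$$\iota\circ\eta=\eta^N,\qquad\iota\circ k^\#=(\iota\circ k)^{\#_N}\circ\iota,\qquad\iota\circ t=t^N\circ(\mathrm{id}\otimes\iota)$$
show that $L_Q$ is a strong lifting.

Let $w$ represent the predicate of $X\multimap\widehat Q$. Unfolding the definitions, $L_QS$ is the residual of $Q$ along $|b|\circ\theta\circ(w\otimes\mathrm{id})$. This map is linear by Fact 2.1. So $L_QS$ is a subalgebra, and $L_Q$ is compatible by (4).

Finally, $\eta$ is a morphism $X_0\to\widehat Q$, so evaluation at $\eta$ is a morphism $\widetilde NX_0\to\widehat Q$. Its composite with $\iota$ is $\eta^\#=\mathrm{id}$, whence $L_QS_0\le Q$. $\square$

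**Theorem 4.6.** Assume **(i.b)**, **(ii.a)**, **(iii)** and **(iii.r)**. If **(iv.h)** holds, then $H$ is the least compatible lifting of $\mathbf T$. It is strong, and it is commutative if $\mathbf T$ is. If $\mathbf C$ is closed, then so is the subscone, and the following are equivalent:

1. every object has a hull;
2. there is a least compatible lifting;
3. there is a least compatible strong lifting.

*Proof.* Propositions 3.3 and 4.4 and Lemma 4.2 give everything except commutativity and the implications towards 1. Commutativity is an equation, so it is inherited from $\mathbf C$. Let $L$ be as in 2 or 3. Then $LS$ is a subalgebra above $S^1$. For any other such subalgebra $Q$, Proposition 4.5 gives $LS\le L_QS\le Q$. So $LS$ is the hull. $\square$

Since $U$ preserves all the structure strictly, the denotation of every term is a morphism of the subscone, which is the Basic Lemma. For Moggi's metalanguage, the ingredients are now:

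> **(i)** a cartesian closed category $\mathbf C$, a category $\mathbb C$ with finite products, and a functor $|\_|$ preserving finite products;
>
> **(ii.a)** strong monads $\mathbf T$, $\mathbb T$ and a strong monad morphism $\sigma$;
>
> **(iii.r)** a mono factorization system on $\mathbb C$ with residuals;
>
> **(iv.h)** hulls.

## 5. Building Hulls

### 5.1. From preservation, or from meets.

**Proposition 5.1.** If **(iv)** holds, then $HS=S^1$. Hulls also exist if every $\mathrm{Sub}(|\mathbf TA|)$ is a complete lattice.

*Proof.* Factor $\sigma\circ\mathbb Ts=m\circ e$. By (1),
$$a_A\circ\mathbb Tm\circ\mathbb Te=\sigma\circ\mu'\circ\mathbb T^2s=m\circ e\circ\mu'\sqsubseteq S^1.$$
If $\mathbb Te$ is pseudoepi, (2) shows that $S^1$ is a subalgebra. For the second claim, subalgebras are the prefixed points of the monotone map $P\mapsto\mathrm{im}(a_A\circ\mathbb Tp)$, so they are closed under meets. $\square$

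With Lemma 3.2, this recovers the theorem of GLN from Theorem 4.6.

### 5.2. In elementary toposes.

Let $\mathbb C$ be an elementary topos, with its cartesian structure and its epi-mono factorization. Residuals exist by Lemma 3.2. The strength gives morphisms $Z'^{\,Z}\to(\mathbb TZ')^{\mathbb TZ}$ that preserve identities and composition and extend the action of $\mathbb T$ (Kock, 1972). We may therefore write $\mathbb Tk$ for a function variable $k$ of the internal language.

The expression $\mathbb TP$, on the other hand, has no meaning for a variable $P\in\Omega^Z$. We look for a substitute. A *support map* at $Z$ is an internally monotone morphism $\Sigma:\Omega^Z\to\Omega^{\mathbb TZ}$ such that $\Sigma(P)=\mathrm{im}\,\mathbb Tp$ for every *global* element $P$ of $\Omega^Z$.

**Lemma 5.2.** If $Z=|\mathbf TA|$ has a support map, then every $(A,S)$ has a hull.

*Proof.* Internally, let $\mathcal F=\{P\in\Omega^Z\mid S^1\subseteq P\text{ and }a_A[\Sigma(P)]\subseteq P\}$, and let $M=\bigcap\mathcal F$. For $P\in\mathcal F$, monotonicity gives $a_A[\Sigma(M)]\subseteq a_A[\Sigma(P)]\subseteq P$. Hence $M\in\mathcal F$. The global elements of $\mathcal F$ are exactly the subalgebras above $S^1$. As $M$ is global, it is the least of them. $\square$

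Say that $\mathbb T$ *weakly preserves intersections* if, for every pullback of two monos, the comparison map from $\mathbb T$ of the pullback to the pullback of the two $\mathbb T$-images is epi. Say that $\mathbb T$ is *indexed* if, as a functor, it is the component at $1$ of a family of endofunctors $\mathbb T_I$ of the slices $\mathbb C/I$ that commute with pullback up to coherent isomorphism. Exceptions, readers, state, continuations and power objects are indexed, because pullback functors are logical.

**Theorem 5.3.** Let $\mathbb T$ be a strong monad on an elementary topos $\mathbb C$, and suppose that one of the following holds:

1. $\mathbb C$ is Boolean;
2. $\mathbb T$ weakly preserves intersections (intersections of split monos suffice);
3. $\mathbb T$ is indexed.

Then for all $\mathbf C$, $|\_|$, $\mathbf T$ and $\sigma$ there is a least compatible lifting, and it is strong.

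*Proof.* By Lemma 5.2 and Theorem 4.6, it suffices to build a support map at each $Z$.

*Case 1.* Let $o:0\to Z$, and put
$$\Sigma(P)=\{\mathbb To(u)\mid u\in\mathbb T0\}\ \cup\ \{\mathbb Tk(v)\mid v\in\mathbb TZ,\ k\in Z^Z,\ \forall z.\ k(z)\in P\}.$$
This is monotone. Let $P$ be global. Both $o$ and every such $k$ factor through $p$, so $\Sigma(P)\subseteq\mathrm{im}\,\mathbb Tp$.

Conversely, take $u\in\mathbb TP$ and argue internally by cases. If $P$ has an element, then sending the complement of $P$ to that element defines a retraction $r\in P^Z$. So $\mathbb Tp(u)=\mathbb T(p\circ r)(\mathbb Tp(u))\in\Sigma(P)$. If $P$ is empty, there is $j\in0^P$ with $p=o\circ j$. So $\mathbb Tp(u)=\mathbb To(\mathbb Tj(u))\in\Sigma(P)$.

*Case 2.* Define functions $Z\to Z\times\Omega$ by $i_P(z)=(z,\ z\in P)$ and $i(z)=(z,\top)$, and put
$$\Sigma(P)=\{v\in\mathbb TZ\mid\mathbb Ti_P(v)=\mathbb Ti(v)\}.$$
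For global $P$, the pullback of the split monos $i_P$ and $i$ is $P$, with both projections equal to $p$. By hypothesis, the pairs $(v,v')$ with $\mathbb Ti_P(v)=\mathbb Ti(v')$ are exactly the pairs $(\mathbb Tp(u),\mathbb Tp(u))$. So $\Sigma(P)=\mathrm{im}\,\mathbb Tp$.

For monotonicity, let $P\subseteq P'$ internally, and put $k(z,\omega)=(z,\ \omega\vee z\in P')$. Then $k\circ i_P=i_{P'}$ and $k\circ i=i$. Applying $\mathbb Tk$ to the equation defining $\Sigma(P)$ gives $\Sigma(P)\subseteq\Sigma(P')$.

*Case 3.* Let $I=\Omega^Z$, and let $\epsilon$ be the generic mono into $I^*Z$ in $\mathbb C/I$. Let $\Sigma$ classify the image of $\mathbb T_I\epsilon$ in $\mathbb T_II^*Z\cong I^*\mathbb TZ$. Images commute with pullback, as do the functors $\mathbb T_J$. So whenever $J\to\Omega^Z$ classifies a mono $p$ into $J^*Z$, its composite with $\Sigma$ classifies $\mathrm{im}\,\mathbb T_Jp$. Taking $J=1$ gives the condition on global elements, and functoriality of $\mathbb T_J$ gives monotonicity. $\square$

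Some hypothesis is needed.

**Proposition 5.4.** There are data over an elementary topos that satisfy all hypotheses of GLN except **(iv)**, and for which there is no least compatible lifting.

*Proof.* See Appendix A. $\square$

### 5.3. When one step is always enough.

One might hope that $S\mapsto S^1$ is a lifting even without **(iv)**. In general, this is a choice principle.

**Proposition 5.5.** Let $\mathbb C$ be cartesian closed with finite coproducts, and satisfy **(iii.a)** and **(v)**. The following are equivalent:

1. $S\mapsto S^1$ is a lifting for all $\mathbf C,|\_|,\mathbf T,\mathbb T,\sigma$;
2. every functor $(\_)^I$ preserves pseudoepis;
3. every strong endofunctor of $\mathbb C$ preserves pseudoepis.

For a topos with its epi-mono factorization, 2 is the internal axiom of choice.

*Proof.* $1\Rightarrow2$. Let $e:E\to E'$ be pseudoepi. Take $\mathbf C=\mathbb C$ and $|\_|=\mathrm{Id}$. Take the reader monads with exceptions $\mathbb TA=(A+E)^I$ and $\mathbf TA=(A+E')^I$, with $\sigma=(\mathrm{id}+e)^I$. At the object $(0,0)$ we get $S^1=\mathrm{im}(e^I)$, which is a subalgebra by Lemma 4.2.

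Let $c:E'\to E'^{\,I}$ form constant functions. Then $c\circ e$ factors through $e^I$, so $c\sqsubseteq S^1$ by (2). Hence $a_0\circ\mathbb Tc\sqsubseteq S^1$. But $a_0\circ\mathbb Tc\circ\mathrm{inl}^I$ sends $h$ to $\lambda i.\,c(h\,i)\,i=h$. So $\mathrm{id}\sqsubseteq\mathrm{im}(e^I)$.

$2\Rightarrow3$. Let $F$ be strong, and let $\mathrm{act}_Z:Z^{E'}\times FE'\to FZ$ be its internal action. We have $\mathrm{act}_{E'}\circ(e^{E'}\times\mathrm{id})=Fe\circ\mathrm{act}_E$, so $\mathrm{act}_{E'}\sqsubseteq\mathrm{im}\,Fe$ by (2). The name of the identity provides a section of $\mathrm{act}_{E'}$, so $Fe$ is pseudoepi.

$3\Rightarrow1$ follows from Propositions 5.1 and 4.4. $\square$

## 6. Examples

### 6.1. Realizability, and sets without choice.

The internal axiom of choice implies that a topos is Boolean (Johnstone, 2002, D4.5). It therefore fails in the effective topos (Hyland, 1982). By the proof of Proposition 5.5, the formula of GLN fails there already for readers with exceptions.

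Infinite meets are not available either. A subobject of the natural numbers object is given by a map $P:\mathbb N\to\mathcal P(\mathbb N)$. We have $P\le Q$ when some partial recursive function sends each $(n,r)$ with $r\in P(n)$ into $Q(n)$. A meet of all the subobjects $P_g(n)=\{g(n)\}$, $g\in\mathbb N^{\mathbb N}$, would be above every numeral, so all its values would be non-empty. A single partial recursive function could then witness its inclusion in $P_g$ for at most one $g$. There are uncountably many $g$, so the meet does not exist.

Theorem 5.3 nevertheless gives least logical relations over this topos for every indexed strong $\mathbb T$. Over the sets of any model of ZF, it gives them for every strong $\mathbb T$.

### 6.2. Demonic non-determinism in $\mathbf{Cpo}$.

Let $\mathcal U_*$ be the upper powerdomain monad on directed-complete posets, as in Section 10.5 of GLN. The elements of $\mathcal U_*A$ are the proper Scott-open filters of Scott-open subsets of $A$, ordered by inclusion. A non-empty compact set $K$ gives the filter $F_K$ of its open neighbourhoods. We have $F_K\le F_{K'}$ exactly when $K'\subseteq{\uparrow}K$.

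We work in the binary setting. As relevant monos we take either all injective continuous maps, as in the extremal epi / mono system of GLN, or the inclusions of sub-cpos, which give the usual admissible relations. Both classes are preserved by exponentiation and pullback, so residuals exist. Both give complete lattices of subobjects, so the least lifting exists.

**Proposition 6.1.** For either class, $S\mapsto S^1$ is not a lifting of $\mathcal U_*$. In particular, **(iv)** fails.

*Proof.* Let $D$ consist of maximal elements $n\in\mathbb N$ and $\infty$, together with pairs $(I,k)$, where $I\subseteq\mathbb N$ has density zero and $k\in\mathbb N$. Put $(I,k)\le(I,l)\le\infty$ for $k\le l$, and $(I,k)\le n$ when $k\le n\in I$. A directed set with no maximum is an infinite part of one chain $\{I\}\times\mathbb N$, and its only upper bound is $\infty$. So $D$ is a cpo.

An open set containing $\infty$ contains all but finitely many elements of each $I$. Every infinite set of integers has an infinite subset of density zero, so this open set contains all but finitely many integers. Hence $K=\mathbb N\cup\{\infty\}$ is compact.

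Form the cpo $A$ by adding, for each $d\in D$, a new maximal element $\hat d$ above exactly the elements $x\le d$. The inclusion $D\to A$ is continuous. Let
$$E_d=\{(d,\hat d),(\hat d,d)\},\qquad S=\bigcup_{d\in D}E_d\subseteq A\times A.$$
The set $S$ is an antichain. So it is a discrete sub-cpo, and $\mathcal U_*S$ consists of the $F_E$ with $E\subseteq S$ finite and non-empty. Factor $\sigma\circ\mathcal U_*s=m\circ e$.

The pairs $(F,F')$ with $F\ge F_E$ for some finite non-empty $E\subseteq A$ form an upper set, hence a relevant subobject. It is above $S^1$. The integers above a finite subset of $A$ have density zero, so $(F_K,F_K)$ is not in the range of $m$.

Now let $g(d)=e(F_{E_d})$, so that $m(g(d))=(\eta d,\eta d)$. If $d\le d'$, then $m\circ e$ takes the same value at $F_{E_d}$ and at $F_{E_d\cup E_{d'}}$. Hence $g(d)=e(F_{E_d\cup E_{d'}})\le g(d')$. Thus $g$ is monotone. It is continuous, since $m$ is a continuous injection and $m\circ g$ is continuous.

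If $S^1$ were a subalgebra, it would contain $(a\circ\mathcal U_*(m\circ g))(F_K)=(F_K,F_K)$. So it is not one, and we conclude by Lemma 4.2 and Proposition 5.1. $\square$

### 6.3. Probabilities in $\mathbf{Meas}$ and $\mathbf{Met}$.

Let $\mathcal G$ be the monad of probability measures on $\mathbf{Meas}$ (Giry, 1982), in the binary setting, with subspaces as relevant subobjects. The least lifting exists and is strong. The same holds for the monad of probability measures with the Hutchinson metric on $\mathbf{Met}$, which GLN replace by a monad of functionals in their Section 10.8. On separable metric spaces, this metric induces the measurable structure of $\mathcal G$, so what follows applies to both monads.

A subalgebra is a set of pairs of measures that contains the barycenter of every probability measure on it. For a relation $R$, let $R^0=\{(\delta_x,\delta_y)\mid(x,y)\in R\}$. Let $R^{\beta+1}$ be the set of barycenters of probability measures on $R^\beta$, and take unions at limit ordinals. For separable metric spaces $R^0\cong R$, so $R^1$ is the relation of GLN: it relates the two marginals of each probability measure on $R$. Every $R^\beta$ is included in $HR$, so it is a subalgebra only if it equals $HR$.

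**Theorem 6.2.** For every countable ordinal $\alpha\ge1$, there is a relation $R$ on a compact metric space with $R^\alpha\ne HR$. There is also a *closed* relation between separable metric spaces with this property. Hence $R\mapsto R^\alpha$ is not a lifting.

We use one result from set theory. A set is *universally null* if it has outer measure zero for every finite atomless Borel measure. It is a theorem of ZFC that some universally null set of reals has the same cardinality as some set of positive outer Lebesgue measure (Grzegorek, 1980).

Let $K$ be the circle group, with Haar probability $\lambda$. Transfer both sets to $K$, and multiply the second by all roots of unity, which gives it outer measure $1$. We obtain a set $Y\subseteq K$ of outer measure $1$ and an injection $f:Y\to K$ with universally null range. Let $\lambda_Y$ be the trace of $\lambda$ on $Y$.

Put $B=K^{\mathbb N}$ and $\Lambda=\lambda^{\mathbb N}$. Write $x|k=(x_0,\dots,x_{k-1})$, and $[s]=\{x\in B\mid x|k=s\}$ for $s\in K^k$. For $s\in Y^k$, let
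$$Fs=\big(s_0,\ f(s_0)s_1,\ \dots,\ f(s_{k-2})s_{k-1}\big).$$

For $0<\gamma\le\alpha+2$, fix a Borel map $r_\gamma:K\to\gamma$ all of whose fibres have positive measure, and let $r_0=0$. Attach ordinals to finite sequences by
$$\rho(\emptyset)=\alpha+2,\qquad\rho(sz)=r_{\rho(s)}(z),$$
where $sz$ is $s$ extended by $z$. The map $\rho$ is Borel on each $K^k$. Along any $x\in B$ it decreases strictly until it reaches $0$, say at length $n(x)$. Define
$$R=\{(x,y)\in B\times B\mid x|n\in Y^n\text{ and }y|n=F(x|n),\text{ where }n=n(x)\}.$$

**Lemma 6.3.** $(\Lambda,\Lambda)\in HR$.

*Proof.* Let $s\in Y^k$ be such that $\rho$ is positive on all proper prefixes of $s$. We show that $p_s=(\delta_s\otimes\Lambda,\ \delta_{Fs}\otimes\Lambda)$ is in $HR$, by induction on $\rho(s)$.

If $\rho(s)=0$, then $[s]\times[Fs]\subseteq R$, and the product measure shows that $p_s\in R^1$.

Otherwise $p_{sz}\in HR$ for every $z\in Y$. The sequence $F(sz)$ is $Fs$ extended by a rotation of $z$, and this rotation depends on $s$ only. So $z\mapsto p_{sz}$ is measurable on $Y$, and its integral against $\lambda_Y$ is $p_s$ by rotation invariance.

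The case $s=\emptyset$ is the claim. $\square$

**Lemma 6.4.** $(\Lambda,\Lambda)\notin R^\alpha$. Moreover, no probability measure on $R$ has first marginal $\Lambda$.

*Proof.* See Appendix B. $\square$

*Proof of Theorem 6.2.* The two lemmas give the first claim, and the last claim follows by Lemma 4.2.

For the second, take $g:B\to B$ whose graph $\Gamma$ has outer measure $1$ for $\Lambda^2$. (List the closed sets of positive measure in order type $2^{\aleph_0}$, and pick a point in each, with distinct first coordinates.) In $B^3$, consider the subspaces
$$B_1=B\times\Gamma,\qquad B_2=\{(y,u,g(u)x)\mid u\in B,\ (x,y)\in R\}.$$
Let $R_c$ relate $(x,u,v)\in B_1$ to $(y,u',v')\in B_2$ when $u'=u$ and $v'=vx$. This relation is closed. The first-coordinate projections send $R_c$ into $R$, hence $R_c^\beta$ into $R^\beta$ by induction on $\beta$.

Regard $\mathcal GB_1\times\mathcal GB_2$ as a subalgebra of $\mathcal G(B^3)\times\mathcal G(B^3)$. For $(x,y)\in R$, push the trace of $\Lambda^2$ on $\Gamma$ forward along $(u,v)\mapsto((x,u,v),(y,u,vx))$. This gives a measure on $R_c$ with marginals $\delta_x\otimes\Lambda^2$ and $\delta_y\otimes\Lambda^2$. So the homomorphism $(\nu,\xi)\mapsto(\nu\otimes\Lambda^2,\xi\otimes\Lambda^2)$ sends $R^0$ into $HR_c$. By Lemma 4.3 it sends $HR$ into $HR_c$. Therefore $(\Lambda^3,\Lambda^3)\in HR_c\setminus R_c^\alpha$. $\square$

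**Remark.** Every lifting of $\mathcal G$ that relates each measure to itself over the diagonal is compatible, and so relates $\Lambda$ to $\Lambda$ over $R$. By Lemma 6.4, such a lifting cannot even require related measures to have separate witnesses on $R$, one for each marginal, as two-witness liftings do.

## 7. Related work.

The closest construction is the free lifting of (Kammar, 2014) and (Kammar and McDermott, 2018), which the latter describe as folklore. It intersects all predicates that contain the values and are closed under given algebraic operations, in a cartesian closed fibration with small complete fibres. The idea of taking a least closed predicate comes from there. The complete-lattice case of Proposition 5.1 should be seen as their argument, moved to a setting that need be neither cartesian nor closed. We have not found in earlier work the equivalence in Theorem 4.6, the existence results of Theorem 5.3, or the failure in Proposition 5.4. Kammar and McDermott also observe that exponentials of $\omega$-cpos need not preserve dense maps. Proposition 5.5 turns any such failure into a failure of the image formula.

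The lifting in Proposition 4.5 is due to (Katsumata, 2005). It is generalized to codensity liftings in (Katsumata, Sato and Uustalu, 2018), and to call-by-push-value in (Azevedo de Amorim, Kura and Saville, 2025). These constructions give a lifting for each choice of parameter, and do not by themselves provide a least one. Katsumata, Sato and Uustalu show that every given lifting is a codensity lifting for a large parameter, and comment that the relationship with the method of GLN is unclear. Our proof gives one answer: when $\mathbf C$ is closed, $H$ is the pointwise minimum of the $\top\top$-liftings whose parameter is a subalgebra.

Several tools are classical. The first half of Proposition 5.1 is the argument by which factorizations lift to algebras (Linton, 1969). Residuals play the role of implication and universal quantification in (Hermida, 1993). Lemma 5.2 is the internal Knaster–Tarski argument. The use of retractions in the Boolean case is familiar from the theory of set functors (Trnková, 1969).

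For continuous probabilities, (Sato et al., 2019) point out that the usual proof of sequential composition breaks down, because witnesses may not be chosen measurably. They move from relations to spans for this reason. Section 7.2 of (Sato and Katsumata, 2023) returns to the difficulty. Theorem 6.2 shows that the composition principle itself is false, in ZFC. We know of no earlier counterexample.

## 8. Conclusions

A monad morphism determines a least logical relation exactly when hulls exist. This covers the theorem of GLN, categories of predicates that are not closed, and a large class of monads on toposes without infinite limits. For the upper powerdomain and for probability measures, the hull is strictly larger than the image used by GLN, and in the second case no countable number of iterations reaches it for all relations.

Two questions remain open here. We do not know whether every strong monad on the effective topos has hulls. Nor have we decided **(iv)** for $\mathcal U_*$ with Scott-closed relations, although the least lifting exists in that case too.

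## Appendix A. Proof of Proposition 5.4

Write $\|X\|$ for the image of $X\to1$. Order $\mathbb N\times\{0,1\}$ by $(m,i)<(n,j)$ if and only if $m<n$, and call $n$ the *level* of $(n,j)$. Let $\mathcal E$ be the topos of presheaves on this poset. Its subterminal objects are the down-sets. Among them are the representables $y(p)$, and the sets $U_n$ of points of level at most $n$. Put
$$R_n=y(n,0)+y(n,1),\qquad T_0X=\prod_{n\ge1}R_n^{(R_n^X)}.$$
As a product of continuation monads, $T_0$ is a strong monad. It has the following two properties.

(a) *If $\|X\|\le U_{n-1}$, then $\|T_0X\|\le U_n$.* Indeed, there is a morphism $X\to y(n,0)\to R_n$. Evaluation at it gives a morphism $T_0X\to R_n$.

(b) *If $V\neq1$ is subterminal, then $\|T_0V\|\not\le V$.* Take $p\notin V$ of least level $n$. It suffices to find a morphism $y(p)\times R_m^V\to R_m$ for each $m\ge1$, since these form an element of $(T_0V)(p)$.

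If $m\ge n$, there is already a morphism $y(p)\to R_m$. Suppose $m<n$, so that $U_m\le y(p)\times V$. There is no morphism $U_m\to R_m$, because $U_m$ is connected and is contained in neither summand. Hence $R_m^V(p)$ is empty. So $y(p)\times R_m^V$ has support in $U_{n-1}\le V$, and evaluation gives the required morphism.

Let $\mathbb C$ be the ultrapower of $\mathcal E$ by a non-principal ultrafilter on $\mathbb N$. It is a filter quotient of $\mathcal E^{\mathbb N}$, hence an elementary topos whose structure is computed componentwise (Mac Lane and Moerdijk, 1992, V.9). The monad $T_0$ acts on it componentwise.

Call an object $X$ of $\mathbb C$ *small* if $\|X\|$ is below some constant sequence $U_n$, and *large* otherwise. A down-set that is not included in $U_n$ contains $U_n$. So the support of a large object is above that of every small object. By (a), $T_0$ preserves smallness. Define a subobject of $T_0X$ by
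$$\mathbb TX=\begin{cases}T_0X&\text{if }X\text{ is small},\\ T_0X\times\|X\|&\text{if }X\text{ is large}.\end{cases}$$

We check that the strong monad structure restricts to $\mathbb T$. A morphism $Z\to T_0Y$ lands in $\mathbb TY$ exactly when $Y$ is small or $\|Z\|\le\|Y\|$.

- The unit clearly lands in $\mathbb TX$.
- Let $k:X\to\mathbb TY$ with $Y$ large. Then $\|X\|\le\|Y\|$. Whether $X$ is small or large, it follows that $\|\mathbb TX\|\le\|Y\|$. So $k^\#$ restricts.
- If $W\times X$ is large, then so is $X$, and $\|W\times\mathbb TX\|\le\|W\times X\|$. So the strength restricts.

Now take $\mathbf C=\mathbb C$, $|\_|=\mathrm{Id}$, $\mathbf TA=1$, and the unique $\sigma$. A hull of $(0,0)$ would be a least subterminal $V$ with $\|\mathbb TV\|\le V$. Every large subterminal satisfies this inequality. By (b), no small one does.

There is no least large subterminal. Given a large $V=(V_i)_i$, let $n_i$ be the greatest $n\le i$ with $U_n\le V_i$. This is defined for almost all $i$, and it tends to infinity along the ultrafilter. So $(U_{n_i-1})_i$ is large and strictly below $V$. Theorem 4.6 concludes the proof. $\square$

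## Appendix B. Proof of Lemma 6.4

**Lemma B.1.** Let $g$ be a complex measurable function on a probability space, and let $m\ge1$. There are a countable $D\subseteq Y$ and a measurable null set containing every point at which $g$ takes a value $f(z)^m$ with $z\in Y\setminus D$.

*Proof.* The map $z\mapsto z^m$ restricts to a Borel isomorphism on each of $m$ arcs covering $K$. So $Z=\{f(z)^m\mid z\in Y\}$ is universally null. Let $N$ be the countable set of atoms of the law of $g$. Then $Z\setminus N$ lies in a Borel set that is null for this law. Take its inverse image under $g$, and let $D=\{z\in Y\mid f(z)^m\in N\}$. This set is countable because $f$ is injective. $\square$

For $(x,y)\in R$ with $\rho(x|1)>0$, we have $y_1/x_1=f(x_0)$. By Lemma B.1, under any probability measure on $R$, $x_0$ lies almost everywhere on this event in a countable set. So the first marginal is not $\Lambda$. This proves the second claim of Lemma 6.4.

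For the first claim we use two invariants. For a measure $\nu$ on $B$, $s\in K^k$ and $m\ge0$, put
$$c_m(\nu,s)=\int_{[s]}x_k^m\,d\nu(x).$$
By Fubini's theorem for kernels, this is jointly measurable in $\nu$ and $s$. Note that $c_0(\nu,s)=\nu[s]$.

**Lemma B.2.** Let $(\nu,\xi)\in HR$, $k\ge1$, and $s\in K^k$ with $\rho(s)>0$. If $s\notin Y^k$, then $\nu[s]=0$. If $s\in Y^k$, then
$$c_m(\xi,Fs)=f(s_{k-1})^m\,c_m(\nu,s)\qquad\text{for all }m\ge0.$$

*Proof.* Each of these equations is preserved by barycenters. So it suffices to check it for $(\delta_x,\delta_y)$ with $(x,y)\in R$.

If $x\in[s]$, then $n(x)>k$. Hence $s\in Y^k$, $y\in[Fs]$ and $y_k=f(s_{k-1})x_k$.

It remains to show that $s\in Y^k$ and $y\in[Fs]$ imply $x\in[s]$. Suppose that $x|i=s|i$ with $i<k$. Then $n(x)>i$, so $y_i=f(s_{i-1})x_i$, reading the factor as $1$ if $i=0$. Also $y_i=f(s_{i-1})s_i$. Hence $x_i=s_i$, and we conclude by induction on $i$. $\square$

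Say that $\nu$ is *$\beta$-discrete* if, for some countable $D\subseteq K$ and all $k\ge1$,
$$\nu\{x\mid\rho(x|k)>\beta,\ x_{k-1}\notin D\}=0.$$
Since $\rho$ does not increase along $x$, the restriction of $\nu$ to $\{x\mid\rho(x|k)>\beta\}$ is then carried by countably many cylinders $[s]$ with $s\in K^k$. The measure $\Lambda$ is not $\alpha$-discrete, because $\rho(x|1)=\alpha+1$ with positive probability. The following lemma therefore completes the proof.

**Lemma B.3.** If $(\nu,\xi)\in R^\beta$, then $\nu$ is $\beta$-discrete.

*Proof.* We argue by induction on $\beta$. Dirac measures are $0$-discrete. The limit case holds because $\beta$-discreteness weakens as $\beta$ grows.

Let $(\nu,\xi)$ be the barycenter of a probability measure $\Pi$ on $R^\beta$, whose points we write $\omega=(\nu_\omega,\xi_\omega)$. Fix $k\ge1$. Equip $R^\beta\times B\times B$ with the probability measure $\int\delta_\omega\otimes\nu_\omega\otimes\xi_\omega\,d\Pi$. For $m\ge1$, consider the measurable function
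$$g_m(\omega,x,y)=\frac{c_m(\xi_\omega,\,y|k)}{c_m(\nu_\omega,\,x|k)},$$
set to $0$ where the denominator vanishes. Apply Lemma B.1 to each $g_m$, with exponent $m$. Let $D$ be the union of the resulting countable sets, and $E$ the union of the null sets. For $\Pi$-almost every $\omega$, the section $E_\omega$ is null for $\nu_\omega\otimes\xi_\omega$.

Fix such an $\omega$, and let $s\in K^k$ satisfy $\rho(s)>\beta+1$ and $\nu_\omega[s]>0$. We claim that $s_{k-1}\in D$. By Lemma B.2, $s\in Y^k$ and $\xi_\omega[Fs]=\nu_\omega[s]>0$.

Suppose that $c_m(\nu_\omega,s)=0$ for all $m\ge1$. Then all non-trivial Fourier coefficients of the law of $x_k$ conditioned on $[s]$ vanish, so this law is $\lambda$. The set $\{z\mid\rho(sz)=\beta+1\}$ has positive measure, even after removing a countable set. This contradicts the $\beta$-discreteness of $\nu_\omega$ at length $k+1$.

So $c_m(\nu_\omega,s)\ne0$ for some $m\ge1$. By Lemma B.2, $g_m(\omega,x,y)=f(s_{k-1})^m$ for all $(x,y)\in[s]\times[Fs]$. This rectangle has positive measure, so it is not included in $E_\omega$. Hence $s_{k-1}\in D$, as claimed.

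The restriction of $\nu_\omega$ to $\{x\mid\rho(x|k)>\beta+1\}$ is carried by such cylinders $[s]$. Therefore
$$\nu_\omega\{x\mid\rho(x|k)>\beta+1,\ x_{k-1}\notin D\}=0.$$
The set $D$ does not depend on $\omega$, so integration gives the same equation for $\nu$. Taking the union of the sets $D$ over all $k$ shows that $\nu$ is $(\beta+1)$-discrete. $\square$
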